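# A short computer-free proof of the Du–Feng theorem on tetravalent 2-arc-transitive Cayley graphs of simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Feng showed that a connected non-normal tetravalent 2-arc-transitive Cayley graph of a non-abelian simple group can exist only for seven groups. Their proof uses many Magma computations. We give a shorter proof from the same classification results, in which every step can be checked by hand.

## 1. Introduction

All groups and graphs are finite.

**Theorem.** *Let $\Gamma$ be a connected tetravalent graph and let $G\le X\le\operatorname{Aut}\Gamma$, where $G$ is non-abelian simple and regular on vertices, and $X$ is 2-arc-transitive. Let $T$ be the last term of the derived series of $X$. Then either $T=G$, or $T$ is a simple 2-arc-transitive group containing $G$, and $(G,T)$ is*
$$(M_{11},M_{12})\quad\text{or}\quad(A_{n-1},A_n),\qquad n\in\{24,36,72,144,432,11664\}.$$

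Since $T\trianglelefteq X$, the case $X=\operatorname{Aut}\Gamma$ gives the main theorem of Du and Feng [3, Theorem 1.1].

**Previous work.** Fang, Li and Xu [4] reduced the non-normal case to 22 candidates for $G$, and Du and Feng [3] reduced these to seven. The proof in [3] is the only one I know. It first treats the more general case of a vertex-transitive $G$, and then analyses the soluble radical of $\operatorname{Aut}\Gamma$ case by case. It uses well over a dozen Magma computations and a census of graphs.

Fang, Wang and Zhou [5] studied the case in which $\Gamma$ is not 3-arc-transitive. Both [3] and [5] exclude $(M_{23},M_{24})$ and $(A_{11},A_{12})$ by exhaustive search. Classifications of factorizations, such as [9], cannot exclude these two pairs, because the exact factorizations $M_{24}=M_{23}S_4$ and $A_{12}=A_{11}A_4$ exist.

**What is new.** The contribution is the proof, which uses no quotient graphs and no computer calculations.

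- Working with the perfect group $T$ lets us show quickly that its radical is central (§3).
- All but two of the unwanted pairs are then excluded in a few lines each (§4).
- $M_{24}$ is excluded by the inequality $5+7>11$ in a representation of degree 45 (§5).
- $A_{12}$ is excluded by looking at four points in a $3\times4$ grid (§6).

Factoring out the radical and using double covers follow [3]. The regular action of the vertex stabilizer on the cosets of $G$ is also used in [5]. The dimension count in §5 is the device known as Brauer's trick.

## 2. Quoted results

We use the two classifications on which [3] also rests. The first is due to Gardiner and Weiss; see [12, Theorem 4].

**Fact A.** *The vertex stabilizer of a 2-arc-transitive group of automorphisms of a connected tetravalent graph is one of*
$$A_4,\quad S_4,\quad C_3\times A_4,\quad C_3\rtimes S_4,\quad S_3\times S_4,\quad \mathrm{AGL}_2(3),$$
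*of orders $12,24,36,72,144,432$, or has order $11664=2^43^6$.*

The second is read from the classification of subgroups of index $2^a3^b$ in simple groups, due to Guralnick [6] and Li and Xu [10]; see also [8]. It depends on the classification of finite simple groups.

**Fact B.** *If $G<S$ are non-abelian simple groups and $m=|S:G|$ divides $2^43^6$, then $(S,G,m)$ is in the following table.* The last column gives the order of the Schur multiplier of $S$.

| Row | $S$ | $G$ | $m$ | Multiplier |
|---|---|---|---|---|
| 1 | $M_{11}$ | $L_2(11)$ | 12 | 1 |
| 2 | $U_3(3)$ | $L_2(7)$ | 36 | 1 |
| 3 | $U_4(3)$ | $A_7$ | $2^43^4$ | 36 |
| 4 | $G_2(3)$ | $L_2(13)$ | $2^43^5$ | 3 |
| 5 | $U_4(3)$ | $L_3(4)$ | $2\cdot3^4$ | 36 |
| 6 | $U_4(2)$ | $A_5$ | 432 | 2 |
| 7 | $M_{12}$ | $L_2(11)$ | 144 | 2 |
| 8 | $A_9$ | $A_7$ | 72 | 2 |
| 9 | $U_4(2)$ | $A_6$ | 72 | 2 |
| 10 | $\mathrm{Sp}_6(2)$ | $A_8$ | 72 | 2 |
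| 11 | $M_{12}$ | $M_{11}$ | 12 | 2 |
| 12 | $M_{24}$ | $M_{23}$ | 24 | 1 |
| 13 | $A_m$ | $A_{m-1}$ | $m\ge6$ | 2 (6 if $m=6$) |

This is the list quoted from [10] in [3], together with row 6, which is omitted in [3]. Unless $G$ is a Suzuki group, $|G|$ and $|S|$ have the same prime divisors. In that case the list can also be checked against [11, Table 10.7], whose maximal subgroups are reproduced in [1].

We also use Burnside's $p^aq^b$ theorem, the Schur–Zassenhaus theorem, and Grün's lemma that the hypercentre of a perfect group is its centre (see [7]). Facts about individual simple groups and their covers are stated where they are used, and are in the Atlas [2].

## 3. Reduction to a central extension

Since $G$ is perfect, $G\le T$. **From now on assume $T\neq G$.** Fix a vertex $v$, and put $H=T_v$ and $n=|H|$. Then $T=GH$ and $G\cap H=1$. By Fact A applied to $X$, $n$ divides $2^43^6$.

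Let $N$ be a proper normal subgroup of $T$. It cannot contain $G$, since $T/N$ would then be a non-trivial perfect $\{2,3\}$-group. So $N\cap G=1$, whence $|N|$ divides $n$ and $N$ is soluble. Thus the soluble radical $R$ of $T$ contains every proper normal subgroup of $T$. In particular $S=T/R$ is non-abelian simple, and $G\cap R=1$.

**Lemma 1.** *We have $H\cap R=1$, and $T$ is 2-arc-transitive.*

*Proof.* Suppose that $N\trianglelefteq X$ and $N_v\ne1$. By connectedness, $N_v$ acts non-trivially on the neighbourhood $\Gamma(v)$. As $X_v$ is 2-transitive on $\Gamma(v)$, the group $N_v$ induces $C_2^2$, $A_4$ or $S_4$ there. Hence $N$ has at most two orbits on vertices.

For $N=R$ this would make $|G|$ divide $2|R|$, contrary to Burnside's theorem. So $R_v=1$.

Now take $N=T$. If $H$ induced $C_2^2$, connectedness would force arc stabilizers to be trivial. Then $|T:G|=4$, but a perfect group has no subgroup of index 4. So $H$ is 2-transitive on $\Gamma(v)$. ∎

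Thus $H$ is one of the groups in Fact A, and we may also regard $G$ and $H$ as subgroups of $S=GH$. Put $m=|S:G|$ and $r=|R|$. Then
$$n=mr,\quad\text{and $H$ is transitive on the $m$ cosets of $G$ in $S$, with stabilizers of order $r$.}\tag{1}$$

Let $V$ be a chief factor of $T$ inside $R$, of order $p^k$, so that $p\in\{2,3\}$. If $V$ is not central, then $C_T(V)\le R$, so $S$ is a section of $\mathrm{GL}_k(p)$. Since $\mathrm{GL}_2(2)$ and $\mathrm{GL}_2(3)$ are soluble,
$$V\text{ non-central}\ \Longrightarrow\ k\ge3\ \text{ and }\ |S|\text{ divides }|\mathrm{GL}_k(p)|.\tag{2}$$

**Lemma 2.** *We have $m>1$, so $(S,G,m)$ is in the table.*

*Proof.* Suppose that $m=1$. Then $T=R\rtimes G$, and $r=n$ is divisible by 6. Put $p=2$ if $27\mid n$, and $p=3$ otherwise. By (2), every $p$-chief factor of $T$ inside $R$ is central. Indeed, if $p=3$ then $k\le2$. If $p=2$ then $k\le4$, and 27 divides $|S|$ but not $|\mathrm{GL}_4(2)|$.

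Let $L/K$ be the highest $p$-factor below $R$ in a chief series of $T$. It is central, has order $p$, and is a Sylow subgroup of $R/K$. By Schur–Zassenhaus, $R/K=L/K\times Q/K$, where $Q/K=O_{p'}(R/K)$. Then $T/Q\cong C_p\times G$, although $T$ is perfect. ∎

**Lemma 3.** *The subgroup $R$ is central in $T$. Hence $r$ divides the last entry of the relevant row.*

*Proof.* Suppose that $T$ has a non-central chief factor of order $p^k$ inside $R$. We apply (1) and (2).

- If $k=3$, then $|S|$ divides $168$ or $2^5\cdot3^3\cdot13$. No group $S$ in the table has such an order.
- If $p^k=2^4$, then $m$ is odd. So $S=A_m$ with $m\ge9$, which is larger than $\mathrm{GL}_4(2)$.
- If $p=3$ and $4\le k\le6$, then $n=2^43^6$ and $27\nmid m$. As $3^6$ divides $|S|$, the table leaves only $S=A_m$ with $m\ge15$. But 25 does not divide $|\mathrm{GL}_6(3)|$.

So $R$ lies in the hypercentre of the perfect group $T$, and Grün's lemma applies. ∎

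## 4. The rows of the table

By (1), we have the following.

> $(*)$ If a prime $p$ does not divide $r$, then no conjugacy class of elements of order $p$ in $S$ meets both $G$ and $H$.

In each row, $n=mr$ is restricted by Fact A and Lemma 3.

**Rows 1–4.** Here $r$ is odd, and $S$ has a single class of involutions. This contradicts $(*)$.

**Row 5.** Here $n=2^43^6$, so $r=72$, which does not divide 36.

**Row 6.** Here $H=\mathrm{AGL}_2(3)$, which has an element of order 8. The group $U_4(2)$ has none.

**Row 7.** Here $H=S_3\times S_4$, in which an element of order 3 has a centralizer of order 72. Centralizers of elements of order 3 in $M_{12}$ have order 54 or 36.

In rows 8–10, $H$ is $C_3\rtimes S_4$ or $S_3\times S_4$. So $H$ contains $C_3^2$ and has a normal subgroup of order 4.

**Row 8.** The subgroup $A_7$ of $A_9$ is the stabilizer of two points, so $H$ is 2-transitive on 9 points by (1). Its normal subgroup of order 4 would then be transitive, which is impossible.

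**Rows 9 and 10.** The groups $U_4(2)\cong\Omega_6^-(2)$ and $\mathrm{Sp}_6(2)$ act naturally on $\mathbb F_2^6$. In each, the elements of order 3 with a 2-dimensional fixed space form a single class.

Every subgroup $P\cong C_3^2$ meets this class. Indeed, by Maschke's theorem $\mathbb F_2^6$ is a direct sum of three $P$-invariant planes. This embeds $P$ in $\mathbb F_3^3$ as a hyperplane, and every hyperplane of $\mathbb F_3^3$ contains a vector with exactly two non-zero coordinates. Both $G$ and $H$ contain $C_3^2$, and $r\le2$. This contradicts $(*)$.

**Row 11.** Suppose that $r=2$, so that $T=2.M_{12}$ and $H=S_4$. Only one class of involutions of $M_{12}$ lifts to involutions of $2.M_{12}$. Hence all involutions of $G$ and $H$ are conjugate in $S$, and every involution of $H$ fixes a point in the action (1). This is impossible, since the point stabilizers have order 2 and $S_4$ has two classes of involutions. So $r=1$.

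**Row 12.** Here $r=1$ by Lemma 3.

**Row 13.** The subgroup $G$ of $A_m$ contains a double transposition, whose preimages in $2.A_m$ have order 4. If $r$ were even, $T$ would have a quotient $2.A_m$ to which $G$ lifts isomorphically, a contradiction. So $r$ is odd. The case $(m,r)=(6,3)$ gives $n=18$, contrary to Fact A. So $r=1$.

We have shown that $T$ is simple, and that $(G,T)$ is $(M_{11},M_{12})$, $(M_{23},M_{24})$, or $(A_{n-1},A_n)$ with $n$ one of the orders in Fact A. It remains to exclude $T=M_{24}$ and $T=A_{12}$.

In both cases the action of $T$ on the cosets of $G$ is the natural one, and $H$ is regular in it. Choose a neighbour $u$ of $v$. Let $B$ be the stabilizer in $T$ of the arc $(v,u)$, and $E$ the stabilizer of the edge $\{v,u\}$. Arc-transitivity and connectedness give
$$B=H\cap E,\qquad |H:B|=4,\qquad |E:B|=2,\qquad T=\langle H,E\rangle.\tag{3}$$

## 5. Excluding $M_{24}$

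Here $H\cong S_4$ and $B\cong S_3$. As $S_3$ has trivial centre and no outer automorphisms, $E\cong S_3\times C_2$. Let $z\in B$ have order 3. It has eight 3-cycles on the 24 points.

Suppose first that some involution $s\in E$ fixes a point. Then $s\notin H$, so $T=\langle H,s\rangle$. An involution of $M_{24}$ with a fixed point fixes exactly 8 points. Since $3\nmid8$, the element $s$ does not commute with $z$, so it inverts $z$. It therefore fixes at most one point in each cycle of $z$, and so exactly one. Thus $s$ preserves every cycle of $z$, and hence both orbits of the subgroup $A_4$ of $H$. Then $T$ preserves a partition into two sets of size 12, contrary to the primitivity of $M_{24}$.

So no element of prime order in $E$ fixes a point, and both $E$ and $H$ are semiregular. The group $M_{24}$ has an irreducible complex module $W$ with the following character values.

| Class | 1A | 2B | 3B | 4C | 6B |
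|---|---|---|---|---|---|
| Cycle type | $1^{24}$ | $2^{12}$ | $3^8$ | $4^6$ | $6^4$ |
| Value | 45 | 5 | 3 | 1 | $-1$ |

Averaging the character gives the dimensions of the fixed spaces:
$$\begin{aligned}
\dim W^H&=(45+9\cdot5+8\cdot3+6\cdot1)/24=5,\\
\dim W^E&=(45+7\cdot5+2\cdot3-2\cdot1)/12=7,\\
\dim W^B&=(45+3\cdot5+2\cdot3)/6=11.
\end{aligned}$$
Both $W^H$ and $W^E$ lie in $W^B$, and $5+7>11$. So $T=\langle H,E\rangle$ fixes a non-zero vector, contradicting irreducibility.

## 6. Excluding $A_{12}$

Here $H\cong A_4$, $|B|=3$ and $|E|=6$. By (3), it suffices to prove the following.

**Lemma 4.** *Let $H\cong A_4$ be regular on 12 points, let $B\le H$ have order 3, and let $g$ be an even involution normalizing $B$. Then $\langle H,g\rangle\ne A_{12}$.*

Arrange 12 points in a grid with three rows and four columns. The even permutations that permute the rows and permute the columns form a group $S_3\times A_4$, which we call the *group of the grid*. We use a standard property of $M_{12}$ in its sharply 5-transitive action [2]:

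> $M_{12}$ has elements $z$ of cycle type $3^4$. For each of them, the normalizer of $\langle z\rangle$ in $M_{12}$ is the group of a grid whose columns are the cycles of $z$.

*Proof of Lemma 4.* **Coordinates.** Let $F=\mathbb F_4=\{0,1,\omega,\omega^2\}$. We may take the points to be the pairs $[x,d]\in F\times F^*$, with
$$H=\{[x,d]\mapsto[ax+b,ad] : a\in F^*,\ b\in F\}$$
and with $B$ given by $b=0$. We also write $[x,d]$ as $(c,d)$, where $c=x/d$. Then $B=\langle z\rangle$ and $H=\langle z,t\rangle$, where
$$z:(c,d)\mapsto(c,\omega d),\qquad t:(c,d)\mapsto(c+1/d,\,d).$$
Call the sets $c=\text{const}$ *columns* and the sets $d=\text{const}$ *levels*. The maps
$$(c,d)\mapsto(\alpha c+\beta,\gamma d)\quad(\alpha\gamma\ne0),\qquad (c,d)\mapsto(c^2,d^2)\tag{4}$$
normalize $H$ and $B$, so we may conjugate $g$ by them.

A *transversal* is a set $D$ consisting of one point from each column. The sets $D,D^z,D^{z^2}$ are then the rows of a grid. Let $K_D$ be the group of this grid.

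**An invariant transversal.** The involution $g$ permutes the columns, and it fixes a point in each column that it preserves. So it preserves some transversal $D$, and for any such $D$ we have $g\in K_D$. In particular, $g$ induces an even permutation of order at most 2 on the columns, that is, a translation $c\mapsto c+\beta$.

If $\beta\ne0$, we can choose $D$ to miss the level $d=1$. Indeed, each column contains a point $P$ such that neither $P$ nor $P^g$ is in that level, since each condition excludes only one of its three points. We make this choice whenever $\beta\neq0$.

There are three cases, according to how the four points of $D$ are distributed among the levels.

**Type $4$ or $2+2$.** Some translation $\tau:(c,d)\mapsto(c+\delta,d)$ with $\delta\ne0$ preserves $D$. It commutes with $z$ and $t$. It also commutes with $g$, because in $K_D$ it acts trivially on the rows, while both elements act on the columns as translations. So $\langle H,g\rangle$ has a non-trivial centralizer in $S_{12}$, and is not $A_{12}$.

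**Type $2+1+1$.** By our choice of $D$, the element $g$ preserves every column. So it fixes $D$ pointwise and swaps the other two rows. Using (4), we may assume that
$$D=\{(0,1),(1,1),(\omega,\omega^2),(\omega^2,\omega)\}.$$
The column $c=0$ is the set $x=0$, and outside it the three rows are given by $x=1$, $x=\omega$ and $x=\omega^2$. Hence $g$, like $H$, permutes the four sets $x=\text{const}$. So $\langle H,g\rangle$ is imprimitive.

**Type $3+1$.** All transversals of this type are equivalent under the maps (4). So it suffices to find one of them, $D'$, such that $H$ and $K_{D'}$ lie in a common copy of $M_{12}$.

Choose a copy $M$ of $M_{12}$ containing the grid group
$$K=\{[x,d]\mapsto[ax+b,\rho(d)] : a\in F^*,\ b\in F,\ \rho\in\operatorname{Sym}(F^*)\}.$$
Then $H\le K\le M$, and $N_M(B)=K_{D'}$ for some transversal $D'$. We show that $D'$ has type $3+1$.

The element $[x,d]\mapsto[\omega x,d]$ of $K$ is the map $(c,d)\mapsto(\omega c,d)$. It commutes with $z$, so it lies in $K_{D'}$. It fixes the column $c=0$ pointwise, so it preserves the row $D'$. Hence the three points of $D'$ with $c\ne0$ lie in one level.

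If $D'$ were a whole level, then $K_{D'}$ would contain $(c,d)\mapsto(c,1/d)$. But $K$ contains $[x,d]\mapsto[x,1/d]$, which is the map $(c,d)\mapsto(cd^2,1/d)$. These two distinct elements of $M$ would agree on the six points with $c=0$ or $d=1$, contradicting sharp 5-transitivity. So $D'$ has type $3+1$, as required. ∎

This completes the proof of the Theorem.
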